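\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathrm{g}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{Lemma}{Lemma}[section]

\title{Finiteness of Totally Magnetic Hypersurfaces via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By linearizing the condition of being totally magnetic, we give a short proof of a
theorem of Marshall Reber and Terek: in dimension at least three, a closed real-analytic
magnetic system with negative $s$-magnetic curvature and infinitely many closed totally
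$s$-magnetic hypersurfaces is an arithmetic hyperbolic manifold with no magnetic field.
A lemma on convex functions takes the place of frame flows and Brin groups. The
Riemannian case, due to Filip, Fisher, and Lowe, is reproved along the way.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected $n$-manifold carrying a \emph{magnetic system}
$(\g,\sigma)$, that is, a Riemannian metric $\g=\ip{\cdot}{\cdot}$ and a closed $2$-form
$\sigma$. The \emph{Lorentz force} is the skew-adjoint operator $\Y$ with
$\ip{\Y v}{w}=\sigma(v,w)$, and the \emph{magnetic geodesics} are the solutions of
\begin{equation}\label{eq:geodesic}
  \frac{\D\dot c}{\dd t}=\Y\dot c .
\end{equation}
They have constant speed, and those of speed $s>0$ make up the \emph{$s$-magnetic flow}.
Write $\nabla$ for the Levi-Civita connection,
$R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ for its curvature, and $K$ for the sectional
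curvature. Assenza's \emph{$s$-magnetic sectional curvature} \cite{Assenza} of an
orthonormal pair $(v,w)$ is
\begin{equation}\label{eq:sec}
  \Sec^s(v,w)=s^2K(v,w)-s\ip{(\nabla_w\Y)v}{w}+\tfrac34\ip{\Y w}{v}^2+\tfrac14|\Y w|^2 .
\end{equation}
This is the definition in \cite[Section~1]{MRT}, expanded using that $\Y$ and
$\nabla_v\Y$ are skew-adjoint.

Hypersurfaces will be connected and immersed, and we count them by their images. A
hypersurface is \emph{totally $s$-magnetic} if the magnetic geodesics of speed $s$ that
start tangent to it stay in it for a short time. Our aim is a simple proof of the
following theorem of Marshall Reber and Terek \cite[Theorem~A]{MRT}. The case $\sigma=0$
is due to Filip, Fisher, and Lowe \cite{FFL}.

\begin{theoremA}\label{thm:main}
Suppose that $M$, $\g$, and $\sigma$ are real-analytic, that $n\ge3$, and that
$\Sec^s<0$ for some $s>0$. If $M$ has infinitely many closed totally $s$-magnetic
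hypersurfaces, then $\sigma=0$, the metric $\g$ has constant negative curvature, and $M$
is arithmetic.
\end{theoremA}

The proofs in \cite{FFL,MRT} construct a hypersurface tangent to every hyperplane and
then apply Cartan's axiom of planes. The construction uses the stable foliations, the
frame flow and its Brin group, and topological restrictions on reductions of structure
groups, with exceptional cases in dimensions $7$, $8$, and $134$. We avoid all of this by
working on one closed hypersurface at a time, and only to first order.

For a totally $s$-magnetic hypersurface $N$ with local unit normal $\nu$, put
$Se=R(\nu,e)\nu$ for $e\in TN$, and $a=(\nabla_\nu\Y)\nu$. Neither depends on the sign of
$\nu$. We will see that the normal velocity $f$ of a deformation of $N$ through totally
$s$-magnetic hypersurfaces satisfies
\begin{equation}\label{eq:linear}
  \nabla_e\nabla f=f\,Se\quad\text{for all }e\in TN,
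  \qquad\text{and}\qquad \Y\nabla f=f\,a .
\end{equation}
Let $V_N$ be the vector space of smooth solutions of \eqref{eq:linear} on the
\emph{universal cover} $\tN$. It is invariant under deck transformations. We call $N$
\emph{flexible} if $V_N\ne0$.

\begin{theoremA}\label{thm:flexible}
If $M$, $\g$, and $\sigma$ are real-analytic and $\Sec^s<0$, then all but finitely many
closed totally $s$-magnetic hypersurfaces are flexible.
\end{theoremA}

Here we borrow the starting point of \cite{FFL}: the hyperplanes tangent to such
hypersurfaces form an analytic set, whose dimension has to jump. The new step is the next
result, which holds for smooth systems.

\begin{theoremA}\label{thm:pointwise}
Suppose that $n\ge3$ and $\Sec^s<0$, and let $N$ be a flexible closed totally
$s$-magnetic hypersurface. Then at each point $x$ of $N$, we have $\sigma_x=0$ and all
$2$-planes in $T_xM$ have the same sectional curvature.
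\end{theoremA}

The reason is that $f^2$ is convex for every $f\in V_N$. Together with the cocompactness
of the deck group, this forces $V_N$ to contain so many solutions that $R$ and $\Y$ can be
read off from \eqref{eq:linear}. The equation $\nabla\nabla f=fS$ was studied in general
by He, Petersen, and Wylie \cite{HPW}, who showed that independent solutions give a warped
product with fibers of constant curvature. Our curvature computation is of the same kind,
but we do not need their theorems.

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:flexible} and~\ref{thm:pointwise} by
analytic continuation. No result of \cite{FFL} or \cite{MRT} is used. Apart from textbook
Riemannian geometry, the proof of hyperbolicity and of $\sigma=0$ relies only on the
stratification of analytic sets. Arithmeticity then comes, as it does in those papers,
from the theorem of Bader, Fisher, Miller, and Stover \cite{BFMS}.

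Both \cite{FFL} and \cite{MRT} remark that an Anosov hypothesis can replace the curvature
hypothesis. The present method gives this as well.

\begin{theoremA}\label{thm:anosov}
Theorem~\ref{thm:main} remains true if, in place of $\Sec^s<0$, the $s$-magnetic flow is
assumed to be Anosov.
\end{theoremA}

\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} contains one lemma
on convex functions and one on analytic sets. Section~\ref{sec:geometry} derives
\eqref{eq:linear}. Theorems~\ref{thm:flexible}, \ref{thm:pointwise}, and~\ref{thm:main}
are proved in Section~\ref{sec:negative}. Theorem~\ref{thm:anosov} is proved in
Section~\ref{sec:anosov}, on which nothing else depends.

\section{Preliminaries}\label{sec:prelim}

The two lemmas of this section do not involve the magnetic field. We write $UN$ for the
unit tangent bundle of a Riemannian manifold $N$, and $c_v$ for the geodesic with initial
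velocity $v$.

\subsection{Convex functions in negative curvature}

Let $N$ be a closed, connected, negatively curved manifold of dimension at least $2$, and
let $\Gamma$ be the deck group of $\tN$. We use three standard facts about the sphere at
infinity $\partial\tN$; see \cite[Chapters~II and~III]{Ballmann}. For each $x\in\tN$, the
map $w\mapsto c_w(\infty)$ is a homeomorphism $U_x\tN\to\partial\tN$. For any ray $c$, the
direction from $x$ to $c(t)$ converges, as $t\to\infty$, to the direction from $x$ to
$c(\infty)$. Finally, every $\Gamma$-orbit in $\partial\tN$ is dense.

\begin{Lemma}\label{lem:convex}
Let $\mathcal H$ be a $\Gamma$-invariant family of smooth convex functions on $\tN$.
Suppose that there are arbitrarily long geodesic segments along which all members of
$\mathcal H$ are simultaneously nonincreasing. Then every member of $\mathcal H$ is
constant.
\end{Lemma}

\begin{proof}
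Let $A_k$ be the set of $v\in U\tN$ such that $h\circ c_v$ is nonincreasing on $[0,k]$ for
all $h\in\mathcal H$. These sets are nonempty, closed, nested, and $\Gamma$-invariant. As
$UN$ is compact, some $v$ belongs to all of them. Each $h\in\mathcal H$ is then bounded
above on the ray $c_v$, and by invariance on each ray $\gamma c_v$ with $\gamma\in\Gamma$.

Fix $h$, $\gamma$, and $x\in\tN$. Let $w_t$ be the direction from $x$ to $\gamma c_v(t)$,
and let $\ell_t\to\infty$ be the distance between these points. By convexity,
\[
  \dd h_x(w_t)\le\frac{h(\gamma c_v(t))-h(x)}{\ell_t}.
\]
In the limit, $\dd h_x(w)\le0$ for the direction $w$ from $x$ to $\gamma c_v(\infty)$. As
$\gamma$ varies, these directions are dense in $U_x\tN$. Hence $\dd h_x=0$.
\end{proof}

\subsection{Real-analytic sets}

A closed subset of a real-analytic manifold $P$ is \emph{analytic} if it is locally the
zero set of an analytic function. By the identity theorem, an analytic subset of a
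connected manifold is everything once it has an interior point. By {\L}ojasiewicz's
stratification theorem \cite[Section~2]{BM}, a compact analytic set is a finite disjoint
union of connected, embedded, analytic submanifolds, called strata. The following is a
form of the dimension jump used in \cite{FFL}.

\begin{Lemma}\label{lem:jump}
Let $Z\subseteq P$ be a compact analytic set. Consider the subsets of $Z$ that are images
of analytic immersions of closed connected $d$-manifolds. All but finitely many of them
meet a stratum of $Z$ of dimension greater than $d$.
\end{Lemma}

\begin{proof}
Such an image $L=\iota(N)$ is locally a finite union of analytic submanifolds, so it is
analytic. Suppose that $L$ meets only strata of dimension at most $d$. The preimages of
these strata are finitely many locally closed sets covering $N$, so one of them, say
$\iota^{-1}(\Sigma)$, contains a nonempty open set $O$. Then $\dim\Sigma=d$ and $\iota(O)$
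is open in $\Sigma$, whence $\Sigma\subseteq L$ by the identity theorem.

If a second image $L'$ leads to the same stratum $\Sigma$, then the analytic set
$\iota^{-1}(L')$ contains $O$. So $L\subseteq L'$, and $L=L'$ by symmetry. Thus there are
no more exceptional images than there are strata.
\end{proof}

\section{Infinitesimal geometry}\label{sec:geometry}

In this section we restate the magnetic hypotheses in Riemannian terms and then linearize.

\subsection{Totally magnetic hypersurfaces}

Both parts of the next lemma come from comparing $v$ with $-v$, and both are known. For
(i), see the proof of \cite[Theorem~C]{RTW}; for (ii), see \cite[Theorem~1.4]{ABM} and
\cite[Example~4.3]{Terek}.

\begin{Lemma}\label{lem:parity}
\textup{(i)} If $\Sec^s<0$, then $K<0$.

\textup{(ii)} A hypersurface $N$ with local unit normal $\nu$ is totally $s$-magnetic if
and only if
\begin{equation}\label{eq:tm}
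  \nabla_e\nu=0\quad\text{for all }e\in TN,\qquad\text{and}\qquad\Y\nu=0 .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:sec}, we have $2s^2K(v,w)\le\Sec^s(v,w)+\Sec^s(-v,w)$, which gives (i).

If $N$ is totally $s$-magnetic, the normal component of \eqref{eq:geodesic} says that
$\ip{\nabla_v\nu}{v}=\ip{\Y\nu}{v}$ for all $v\in TN$ of length $s$. One side is even in
$v$ and the other is odd, so both vanish. Since the shape operator is self-adjoint and
$\Y\nu\perp\nu$, this is \eqref{eq:tm}. Conversely, \eqref{eq:tm} says that $N$ is totally
geodesic and that $\Y$ preserves $TN$, so \eqref{eq:geodesic} can be solved inside $N$.
\end{proof}

Since \eqref{eq:tm} does not involve $s$, we will simply say \emph{totally magnetic}. Such
a hypersurface $N$ is totally geodesic, so its connection and curvature are the
restrictions of $\nabla$ and $R$. It is locally the image of a hyperplane under the
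exponential map, so it is analytically immersed whenever $\g$ is analytic. Differentiating
\eqref{eq:tm} along $N$ gives
\begin{equation}\label{eq:codazzi}
  R(e,e')\nu=0\qquad\text{and}\qquad(\nabla_e\Y)\nu=0\qquad\text{for all }e,e'\in TN .
\end{equation}
The operator $S$ is a self-adjoint endomorphism of $TN$, with $\ip{Se}{e}=-K(e,\nu)$ for
unit $e$. In particular, $S$ is positive definite when $K<0$.

\subsection{Deformations}

\begin{Lemma}\label{lem:linearize}
Let $F_t\colon\Omega\to M$ be a smooth family of totally magnetic hypersurfaces, with unit
normals $\nu_t$. At $t=0$, put $\nu=\nu_0$, $W=\partial_tF_t$, $\nu'=\D\nu_t/\dd t$, and
$f=\ip{W}{\nu}$. Then $\nu'=-\nabla f$, and $f$ solves \eqref{eq:linear} on the
hypersurface $F_0$.
\end{Lemma}

\begin{proof}
Let $e$ be a vector field on $\Omega$. Differentiating $\ip{\nu_t}{\dd F_t(e)}=0$ and using
$\nabla_e\nu=0$, we find $\ip{\nu'}{e}=-\ip{\nu}{\nabla_eW}=-\dd f(e)$. As
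$\nu'\perp\nu$, it follows that $\nu'=-\nabla f$. Now differentiate the two equations
\eqref{eq:tm} in $t$:
\[
  0=\nabla_e\nu'+R(W,e)\nu,\qquad 0=(\nabla_W\Y)\nu+\Y\nu' .
\]
By \eqref{eq:codazzi}, we may replace $W$ by its normal part $f\nu$ in both. The result is
\eqref{eq:linear}.
\end{proof}

\section{Rigidity results}\label{sec:rigidity}

\subsection{Negative magnetic curvature}\label{sec:negative}

Throughout this subsection $\Sec^s<0$, so that $K<0$ by Lemma~\ref{lem:parity}.

\begin{proof}[Proof of Theorem \ref{thm:flexible}]
For each $(x,\nu)\in UM$, the map $\exp_x\colon\nu^\perp\to M$ is an immersion by the
Cartan--Hadamard theorem. Let $\hat\nu$ be its unit normal field extending $\nu$, and set
\[
  \alpha(x,\nu)=\int_{w\in\nu^\perp,\ |w|\le1}
  \bigl(|\nabla\hat\nu|^2+|\Y\hat\nu|^2\bigr)\,\dd w .
\]
In a local analytic orthonormal frame for $\nu^\perp$, the integrand is analytic in
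$(x,\nu,w)$ and the domain is a fixed compact ball. So $\alpha$ is analytic on $UM$. By
\eqref{eq:tm} and the identity theorem, its zero set $Z$ consists of those $(x,\nu)$ for
which $\exp_x|_{\nu^\perp}$ is totally magnetic.

Given a closed totally magnetic hypersurface $N$, let $L_N\subseteq UM$ be the image of a
component of its unit normal bundle. This is an analytically immersed closed
$(n-1)$-manifold projecting onto $N$, so distinct hypersurfaces give distinct sets $L_N$.
For $(x,\nu)\in L_N$, the Cartan--Hadamard theorem for $N$ identifies
$\exp_x|_{\nu^\perp}$ with the composition $\tN\to N\to M$. In particular,
$L_N\subseteq Z$.

By Lemma~\ref{lem:jump}, for all but finitely many $N$ some point $(x,\nu)\in L_N$ lies on
a stratum of $Z$ of dimension at least $n$. The tangent vectors $(\dot x,\D\nu/\dd t)$ to
$UM$ at this point with $\dot x\perp\nu$ and $\D\nu/\dd t=0$ form a space of dimension
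only $n-1$. Hence there is a smooth curve $(x_t,\nu_t)$ in $Z$, starting at $(x,\nu)$,
such that at $t=0$
\begin{equation}\label{eq:transverse}
  \ip{\dot x_t}{\nu}\ne0\qquad\text{or}\qquad\D\nu_t/\dd t\ne0 .
\end{equation}
Choose linear isometries $I_t\colon\nu^\perp\to\nu_t^\perp$ depending smoothly on $t$, with
$I_0=\mathrm{id}$. Lemma~\ref{lem:linearize}, applied to $F_t=\exp_{x_t}\circ I_t$, yields
a function $f\in V_N$. At the origin of $\nu^\perp$, the two quantities in
\eqref{eq:transverse} are $f$ and $-\nabla f$. Thus $f\ne0$.
\end{proof}

The next lemma is the heart of the argument: one solution forces many.

\begin{Lemma}\label{lem:full}
Let $n\ge3$, and let $N$ be a flexible closed totally magnetic hypersurface. For every
$x\in\tN$ and $w\in T_x\tN$, there is $f\in V_N$ with $f(x)=0$ and $\nabla f(x)=w$.
\end{Lemma}

\begin{proof}
If not, there is a unit vector $v$ at some point $x$ such that $\dd f_x(v)=0$ whenever
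$f\in V_N$ and $f(x)=0$. Along $c=c_v$, each function $y=f\circ c$ solves
\begin{equation}\label{eq:ode}
  y''=\ip{S\dot c}{\dot c}\,y ,
\end{equation}
so $f(x)=0$ implies $f\circ c\equiv0$. Therefore all the functions $f\circ c$ are multiples
of a single one, $y_0$, which may be zero.

Each $f^2$ is convex, because
\[
  \nabla^2(f^2)(e,e)=2\,\dd f(e)^2+2f^2\ip{Se}{e}\ge0 .
\]
In particular $y_0^2$ is convex, and so it is monotone on some half-line. Subsegments of
this half-line, traversed in the appropriate direction, are arbitrarily long geodesic
segments along which every $f^2$ is nonincreasing. By Lemma~\ref{lem:convex} applied to
$\{f^2\mid f\in V_N\}$, every $f\in V_N$ is constant. Then $fS=0$ by \eqref{eq:linear}, so
$f=0$. This contradicts flexibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Fix $x\in\tN$ and $w\in T_x\tN$, and take $f$ from Lemma~\ref{lem:full}. The second
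equation in \eqref{eq:linear} gives $\Y w=0$. Since $w$ is arbitrary and $\Y\nu=0$, we get
$\sigma_x=0$.

Differentiate the first equation in \eqref{eq:linear} and antisymmetrize. At $x$, where
$f$ vanishes, this gives
\begin{equation}\label{eq:ricci}
  R(e,e')w=\ip{e}{w}Se'-\ip{e'}{w}Se\qquad\text{for all }e,e',w\in T_x\tN .
\end{equation}
For orthonormal $e,w$, it follows that $K(e,w)=-\ip{Se}{e}$, and by symmetry
$\ip{Se}{e}=\ip{Sw}{w}$. So the eigenvalues of $S_x$ coincide, say
$S_x=-\kappa\,\mathrm{id}$.

Let $R^1(u,v)w=\ip{v}{w}u-\ip{u}{w}v$ be the curvature tensor of constant curvature $1$.
The tensors $R_x$ and $\kappa R^1$ agree on triples $(e,e',w)$ by \eqref{eq:ricci}, on
triples $(e,e',\nu)$ by \eqref{eq:codazzi}, and on triples $(\nu,e,\nu)$ by the definition
of $S$. By the symmetries of curvature tensors, $R_x=\kappa R^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
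By Theorems~\ref{thm:flexible} and~\ref{thm:pointwise}, the analytic function
\[
  |\sigma|^2+\Bigl|R-\frac{\mathrm{scal}}{n(n-1)}\,R^1\Bigr|^2
\]
vanishes on infinitely many closed hypersurfaces of $M$. By Lemma~\ref{lem:jump}, its zero
set has a stratum of dimension $n$, so the function vanishes identically. Thus $\sigma=0$,
and $\g$ has constant curvature by Schur's lemma. The constant is negative since $K<0$.

Finally, \cite[Theorem~1.1]{BFMS} states that a lattice in $\mathrm{SO}_0(n,1)$ is
arithmetic if the associated quotient of $\mathbb H^n$ contains infinitely many maximal,
properly immersed, totally geodesic subspaces of dimension at least $2$ (see also
\cite{MM} for $n=3$). Hypersurfaces are maximal, so after rescaling this applies to $M$ or
to its orientable double cover. Hence $M$ is arithmetic.
\end{proof}

\subsection{Anosov magnetic flows}\label{sec:anosov}

Without a sign on the curvature we lose convexity, and we use stable leaves instead. The
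way they spread a closed invariant condition in Step~3 below is modeled on the first step
of \cite{FFL}. We need one standard fact: a volume-preserving Anosov flow on a closed
connected manifold is transitive, and all its weak stable and weak unstable leaves are
dense \cite{FH}.

\begin{proof}[Proof of Theorem \ref{thm:anosov}]
Replacing $\sigma$ by $\sigma/s$ and rescaling time, we may take $s=1$. Let $\varphi^t$ be
the magnetic flow on $UM$. Negative curvature was used only in
Theorem~\ref{thm:flexible}, in Lemma~\ref{lem:full}, and for the sign of the constant
curvature. That sign is still forced, as geodesic flows in constant nonnegative curvature
are not Anosov. We reprove the other two statements.

\smallskip
\emph{Step 1: Theorem~\ref{thm:flexible}.} Fix $r>0$ below the injectivity radius of $M$.
In the earlier proof, replace $\nu^\perp$ by its ball of radius $r$, and integrate over the
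ball of radius $r/2$. For all but finitely many $N$, we obtain a nonzero solution of
\eqref{eq:linear} on a ball in $\tN$. We extend it as Nomizu \cite{Nomizu} extends Killing
fields. If $f$ is a solution near a point $q$, then integrating \eqref{eq:ode} along the
geodesics from $q$, with initial data given by $f(q)$ and $\dd f_q$, defines an analytic
function on the ball of radius $r$ about $q$. It agrees with $f$ near $q$, so it solves
\eqref{eq:linear} on the whole ball. As $r$ is uniform, solutions continue along all
paths, and the monodromy theorem gives a nonzero element of $V_N$.

\smallskip
\emph{Step 2: the flow along $N$.} Let $N$ be closed and flexible. The derivative
$\dd\varphi^t$ acts on the data $(J,J')$ of solutions of the linearization of
\eqref{eq:geodesic}, namely
\[
  J''+R(J,\dot c)\dot c=(\nabla_J\Y)\dot c+\Y J' .
\]
The orthogonal reflection in $TN$ is parallel along $N$, and it preserves $R$, $\Y$, and
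$\nabla\Y$. This follows from \eqref{eq:tm} and \eqref{eq:codazzi}, together with the
identity $\ip{(\nabla_\nu\Y)e}{e'}=0$, which comes from \eqref{eq:codazzi} and
$\dd\sigma=0$. So the reflection acts isometrically on $TUM|_{UN}$ and commutes with
$\dd\varphi^t$, and its two eigenbundles inherit the Anosov splitting.

The $(+1)$-eigenbundle is $TUN$. Hence $\varphi^t$ is Anosov on the connected manifold
$UN$, where it preserves the Liouville measure. The $(-1)$-eigenbundle consists of the
fields $J=y\nu$ with
\begin{equation}\label{eq:normal}
  y''=\bigl(\ip{S\dot c}{\dot c}-\ip{a}{\dot c}\bigr)\,y .
\end{equation}
Since the Wronskian is constant, the plane of initial data $(y,y')$ at $v\in UN$ splits
into a stable line $P^s(v)$ and an unstable line $P^u(v)$, both continuous in $v$. By
\eqref{eq:linear}, the function $f\circ c$ solves \eqref{eq:normal} for every $f\in V_N$
and every magnetic geodesic $c$ in $\tN$.

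\smallskip
\emph{Step 3: Lemma~\ref{lem:full}.} For $v\in U_x\tN$, let
$\Lambda(v)=\{(f(x),\dd f_x(v))\mid f\in V_N\}\subseteq\R^2$. This subspace depends only on
the image of $v$ in $UN$. Let $A^s,A^u\subseteq UN$ be the closed invariant sets on which
$\Lambda\subseteq P^s$ and $\Lambda\subseteq P^u$, respectively.

If the lemma fails, then $\Lambda(v)\ne\R^2$ for some $v$. Either $v\in A^s$, or
$\Lambda(v)$ is a line other than $P^s(v)$. In the second case the angle between
$\Lambda(\varphi^tv)$ and $P^u(\varphi^tv)$ tends to $0$ as $t\to+\infty$, so every
accumulation point of the forward orbit lies in $A^u$. Thus $A^s$ or $A^u$ is nonempty.
Say $A^s$ is; the other case is the same with time reversed.

Let $c$ be a magnetic geodesic in $\tN$ starting over a point of $A^s$, and let
$f\in V_N$. Then $f\circ c$ decays exponentially and $\D(\nabla f)/\dd t=fS\dot c$, so
$\nabla f$ is bounded on $c([0,\infty))$. By \eqref{eq:linear} and Gr\"onwall's
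inequality, $f$ and $\nabla f$ are bounded within any fixed distance of this ray. Solutions
of \eqref{eq:normal} with $(y,y')$ bounded in forward time are stable. So $A^s$ contains a
weak stable leaf, and therefore $A^s=UN$.

Now take $0\ne f\in V_N$. We claim that $f$ has no zeros. If $f(x)=0$, then
$\nabla f(x)\ne0$ by \eqref{eq:ode}. So $P^s=\{y=0\}$ on a dense subset of $U_x\tN$, and
hence on all of it. But at nearby points where $f\ne0$, we have $P^s=\{y'=0\}$ on the unit
vectors orthogonal to $\nabla f$, which exist because $\dim N\ge2$. This contradicts the
continuity of $P^s$.

Consequently $u(v)=\dd f_x(v)/f(x)$ is the slope of $P^s(v)$, a continuous function on
$UN$. It is odd in $v$, so its Liouville mean is zero. On the other hand, if $c$ is the
magnetic geodesic of $v$, then
\[
  \int_0^t u(\varphi^\tau v)\,\dd\tau=\log\frac{f(c(t))}{f(c(0))}\longrightarrow-\infty
  \qquad\text{as }t\to+\infty,
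\]
uniformly in $v$. Integrating over $UN$ gives a contradiction.
\end{proof}

\end{document}
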